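\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\mwd}{mwd}
\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\St}{St}
\newcommand{\Ten}{\mathsf{Ten}}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\slogan}[1]{\begin{quote}\itshape #1\end{quote}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Computing Monoidal Decompositions of Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

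\begin{abstract}
Monoidal width promises efficient algorithms for processes that can be cut along few wires, provided that the cuts can be found. We show how to find them for tensors, which describe finite quantum, stochastic and relational processes. The input is only a procedure that evaluates the tensor on product vectors. Over every field and for every fixed $k$, a randomised polynomial-time algorithm returns a decomposition of width at most $12k$ whenever the monoidal width is at most $k$. In particular, any tree tensor network of constant bond dimension $r$, on an unknown tree, can be reconstructed with bond dimension $r^3$. Over finite fields this guarantee is attained in fixed-parameter time, and over arbitrary fields we attain width $2^{O(k)}$ in fixed-parameter time. The fixed-parameter algorithms rest on a structure theorem: the monoidal width of a tensor is bounded exactly when the rank width of its logarithmic Hessian, at a generic point, is bounded.
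\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A width measure becomes an algorithmic tool through two theorems. The first says that problems are easy once a narrow decomposition is at hand. The second says that a narrow decomposition can be found. For tree width and rank width, both are classical.

Di Lavore and Soboci\'nski~\cite{DS} proposed \emph{monoidal width} as a common form for such measures. A morphism is written as an expression in sequential and parallel composition, and the expression pays for the largest object along which it composes. They recovered tree width and rank width in suitable categories of graphs. Their stated goal was fixed-parameter tractability for morphisms outside graph theory, and they closed with a conjecture to this effect.

Evaluating a given expression is the easier half of this programme. The other half meets a difficulty that graphs conceal. Monoidal width is a minimum over \emph{all} expressions denoting a morphism. In the categories that give meaning to quantum circuits or probabilistic programs, two such expressions may look entirely unrelated, and the one we are handed may be of no help.
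\slogan{Can a narrow decomposition of a process be found from its behaviour alone?}

We study this question for tensors. A state of $n$ qubits, a joint distribution of $n$ variables and an $n$-ary relation are all tensors with $n$ sites. Their monoidal decompositions are essentially tree tensor networks, and the cost of a cut is the logarithm of the rank of a matrix. There are superexponentially many trees to choose from. Algorithms for graph widths find their way among them by submodularity, but here neither the rank nor its logarithm is submodular.

It turns out that a submodular function is hidden in every tensor. Regard the tensor as a polynomial $f$, take the Hessian of $\log f$ at a generic point, and read this matrix as the adjacency matrix of a weighted graph on the sites.
\slogan{A tensor has small monoidal width exactly when its Hessian has small rank width.}
For a probability distribution, this matrix consists of the covariances of pairs of variables after a generic reweighting. Pairwise information at one point therefore controls dependencies of all orders.

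\para{Contribution.}
The structure theorem just described is Theorem~\ref{thm:hessian}. It holds cut by cut, over every field, and for every tensor. Only the point is generic.

Our main result, Theorem~\ref{thm:main}, concerns a tensor with $n$ sites of dimension $d$ that is accessible only by evaluation. If its monoidal width is at most $k$, a randomised algorithm finds a decomposition with any of the following guarantees, where $g$ is computable.
\[
\begin{array}{lll}
\text{field} & \text{width found} & \text{time}\\ \hline
\text{arbitrary} & 12k & n^{2^{O(k)}}d^{O(1)}\\
\text{arbitrary} & 2^{O(k)} & 2^{2^{O(k)}}(nd)^{O(1)}\\
\text{finite, of size } q & 12k & g(k,q,d)\,n^{O(1)}
\end{array}
\]
To our knowledge, no polynomial-time algorithm was known that finds a network of bounded bond dimension for every tensor that has one.

We deduce a Courcelle-type theorem for tensors that needs no decomposition as input (Corollary~\ref{cor:courcelle}). This realises the goal of~\cite{DS} in this category, with polynomial time in place of the linear time of their conjecture. We also deduce that read-once oblivious algebraic branching programs of constant width can be learned in polynomial time without knowing the order of the variables (Corollary~\ref{cor:roabp}).

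\para{Related work.}
Di Lavore's thesis~\cite{DL} develops the solution of compositional problems along a given decomposition. Peterseim and Lopuha\"a-Zwakenberg~\cite{PL} compute narrow expressions for string diagrams whose underlying graph has small tree width. Their parameter belongs to a diagram, whereas ours belongs to the morphism it denotes.

Tree tensor networks are standard in quantum simulation~\cite{SDV} and numerical analysis~\cite{HK}, and related representations occur in knowledge compilation~\cite{dCS}. The logarithm of the optimal bond dimension is the Schmidt-rank width of~\cite{VDVB}. Heuristics for choosing the tree include~\cite{BG}. Cohen~\cite{Coh} recovers the tree from copies of a quantum state, assuming a known positive lower bound on a gap. We assume no gap, but we use exact evaluations.

For branching programs, learning with a known order is well understood~\cite{BBBKV,KS}. Bhargava, Dutta, Ghosh and Tengse~\cite{BDGT} ask whether the order can be dispensed with. They prove that finding an optimal order is NP-hard when the width is part of the input, and give algorithms for generic programs. Our algorithm handles all programs of constant width.

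Several of our tools have precedents. The rank of a mixed Hessian is Abelson's lower bound on information transfer~\cite{Abe}, and its vanishing detects variable-disjoint factors of multilinear polynomials~\cite{SV}. Our structure theorem is a converse to the former and extends the latter to every rank. Our local test for rank is related to Wronskian criteria~\cite{GR} and to rank concentration under shifts~\cite{ASS}. The resulting description of cuts by directed graphs parallels one for the cut rank of graphs~\cite{BPPSS}. Our recursion is modelled on that of Oum and Seymour~\cite{OS}, and uses closure under least common ancestors as in~\cite{FLMS}.

\para{Synopsis.}
Section~\ref{sec:algebra} introduces the prop of tensors and relates its monoidal width to bond dimension. Section~\ref{sec:cuts} develops substitutes for submodularity. These lead to the structure theorem in Section~\ref{sec:hessian} and to the algorithms in Section~\ref{sec:algorithms}.

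\section{A monoidal algebra for tensors}\label{sec:algebra}

We recall monoidal width, define the category in which we measure it, and translate it into a statement about trees and ranks. Logarithms of numbers are in base $2$.

\subsection{Background: monoidal width}

\begin{defi}[\cite{DS}]
Fix a monoidal category, a class of morphisms called \emph{atoms}, and a natural number weight for every atom and object, additive on monoidal products of objects. A \emph{monoidal decomposition} of $f$ is an expression that is built from atoms by monoidal products $\otimes$ and compositions $\seq$, and that evaluates to $f$. Its \emph{width} is the largest weight of one of its atoms or of an object along which it composes. The \emph{monoidal width} $\mwd(f)$ is the least width of a decomposition of $f$.
\end{defi}

\subsection{A prop of tensors}

Fix a field $K$ and an integer $d\ge1$. A \emph{site} $v$ carries a vector $x_v$ of $d$ variables. A \emph{tensor} on a finite set $V$ of sites is a polynomial over $K$ that is a linear form in each $x_v$. Its \emph{entries} are its values at assignments of standard basis vectors, and we index them by $[d]^V$.

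\begin{defi}
A morphism $m\to m'$ of the prop $\Ten$ is a finite set $V$ of sites together with a $2^{m'}\times2^m$ matrix of tensors on $V$, up to renaming of sites. Composition and monoidal product take the disjoint union of the sites and, respectively, the matrix product and the Kronecker product. The atoms are the morphisms with at most one site. The object $m$ has weight $m$, and an atom $m\to m'$ has weight $\max\{m,m'\}$.
\end{defi}

Sites play the role that vertices play in the prop of graphs of~\cite{DS}. The morphisms $0\to0$ are the tensors.

\begin{exa}
The entries of a tensor may be the amplitudes of a quantum state, the probabilities of a joint distribution, or the truth values of a relation. A decomposition that uses only isometries, or only stochastic matrices, is in particular a decomposition over $\mathbb C$ or $\mathbb R$.
\end{exa}

\subsection{Bond dimension as monoidal width}

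From now on, $f$ is a nonzero polynomial over $K$ in the variables of a set $V$ of $n\ge1$ sites. We assume that $f$ is a tensor only where we say so. Let $\overline K$ be the algebraic closure of $K$ and let $\Omega=\overline K{}^{\,d}$ be the set of values of one site. For an assignment $a$, we write $a_X$ for its restriction to $X$, and $a[v\mapsto p]$ for the result of changing its value at $v$ to $p$.

\begin{defi}
For $X\subseteq V$, let $\Sl(X)$ be the span of the \emph{slices} $f(\,\cdot\,,y)$, where $y\in\Omega^{V\setminus X}$. These are polynomials on $\Omega^X$. The \emph{rank} of $X$ is $\rk(X)=\dim\Sl(X)$.

A \emph{tree on $V$} is a rooted binary tree with leaf set $V$. Its rank is the largest $\rk(V_t)$, where $V_t$ is the set of leaves below a node $t$. The \emph{bond dimension} $\bd(f)$ is the least rank of a tree on $V$.
\end{defi}

The number $\rk(X)$ is the rank of the matrix $(f(x,y))_{x,y}$, and also of the corresponding matrix of coefficients. Hence $\rk(X)=\rk(V\setminus X)$, $\rk(\emptyset)=1$, and $\Sl(X)$ has a basis of polynomials over $K$. We put $\delta=\max_v\rk(\{v\})$. Then $\delta\le\bd(f)$, and $\delta\le d$ for tensors.

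\begin{exa}
Let $d=2$ and $K=\mathbb C$. The graph state of a graph $G$ has entry $(-1)^{|E(G[U])|}$ at $U\subseteq V$. For this tensor $\log\rk$ is the cut rank of $G$ over $\mathbb F_2$, so $\log\bd$ is its rank width~\cite{VDVB}.

In general, $\log\rk$ is not submodular. On four sites $w,x,y,z$, consider
\[f=\sum_{i=1}^m\bigl(w_ix_iy_0z_0+w_0x_0y_iz_i\bigr).\]
The sets $\{w,x\}$ and $\{w,y\}$ have ranks $2$ and $2m$, while their intersection and their union both have rank $m+1$.
\end{exa}

\begin{prop}\label{prop:bd}
Every nonzero tensor $f$ satisfies $\frac12\log\bd(f)\le\mwd(f)\le2\lceil\log\bd(f)\rceil$.
\end{prop}
\begin{proof}
Take a decomposition of width $k$. By induction from the root, every subexpression $g\colon m\to m'$ has $m,m'\le k$. Let $X$ be the set of sites of $g$. Then $f$ is a linear combination of the entries of $g$, with coefficients that involve only sites outside $X$. Thus $\rk(X)\le2^{m+m'}\le4^k$. Deleting the subexpressions without sites, and suppressing nodes with one child, leaves a tree on $V$ of rank at most $4^k$.

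Conversely, take a tree of rank $R$ and let $j=\lceil\log R\rceil$. For every node $t$ other than the root, list a basis of $\Sl(V_t)$ over $K$ and pad it with zeros to obtain a morphism $g_t\colon j\to0$. At the root let $g_t=f$. If $t$ has children $t_1,t_2$, then $\Sl(V_t)\subseteq\Sl(V_{t_1})\otimes\Sl(V_{t_2})$. Hence
\begin{equation}\label{eq:network}
g_t=b_t\seq(g_{t_1}\otimes g_{t_2})
\end{equation}
for a matrix $b_t$ over $K$ with codomain $2j$. Unfolding these equations gives a decomposition of width at most $2j$.
\end{proof}

We call a decomposition of the shape~\eqref{eq:network} a \emph{network}. It is a tree tensor network in the usual sense.

\section{Cuts of small rank}\label{sec:cuts}

We need a way to uncross cuts and a way to recognise cuts of small rank. Both come from fixing most of the sites at generic values. Section~\ref{sec:skeletons} then extracts from an optimal tree the part that is relevant to a few chosen sites.

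A property holds \emph{generically} if it holds on a nonempty Zariski-open subset of the affine space in question. Such subsets are dense and are closed under finite intersections. A property that is generic in $(a,b)$ is generic in $b$ for generic $a$. A matrix of bounded rank whose entries are polynomials in $a$ attains its largest rank generically.

\subsection{Bases and uncrossing}

\begin{defi}
For disjoint $S,T\subseteq V$, let $\rho(S,T)$ be the rank of the matrix
\[\bigl(f(x,y,a)\bigr)_{x\in\Omega^S,\;y\in\Omega^T}\]
for generic $a\in\Omega^{V\setminus(S\cup T)}$. A \emph{base for $X$} is a set $Z\subseteq V\setminus X$ with $\rho(X,Z)=\rk(X)$.
\end{defi}

The function $\rho$ is symmetric and monotone in each argument. It satisfies $\rho(S,\emptyset)=1$ and $\rho(X,V\setminus X)=\rk(X)$. The first part of the next lemma is known~\cite{CHLW}.

\begin{lem}\label{lem:uncross}
Let $X,Y\subseteq V$.
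\begin{enumerate}
\item Each of $X\cap Y$, $X\cup Y$ and $X\setminus Y$ has rank at most $\rk(X)\rk(Y)$.
\item If $Y$ is disjoint from a base for $X$, then $\rk(X\cap Y)\le\rk(Y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that slices $f(\,\cdot\,,y_i)$ span $\Sl(X)$. Fixing the sites of $X\setminus Y$ in these slices, in all possible ways, gives a spanning set of $\Sl(X\cap Y)$. A member of this set that comes from $y_i$ is also obtained from an element of $\Sl(Y)$ by fixing the sites of $Y\setminus X$ according to $y_i$. So, if the $y_i$ have $m$ distinct restrictions to $Y\setminus X$, then $\rk(X\cap Y)\le m\rk(Y)$.

We can always take $m\le\rk(X)$. Together with complementation, this gives (1). If $Z$ is a base for $X$, we can take all $y_i$ to agree outside $Z$. If moreover $Y\cap Z=\emptyset$, then $m=1$, which gives (2).
\end{proof}

\subsection{A local test for rank}

The following lemma passes from changes at a single site to changes at all sites. We will use it three times.

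\begin{lem}\label{lem:propagate}
Let $E$ be a finite-dimensional space of polynomials on $\Omega^P\times\Omega^Q$. Suppose that, for generic $b\in\Omega^Q$, every $g\in E$ with $g(\,\cdot\,,b)=0$ satisfies $g(\,\cdot\,,b[v\mapsto p])=0$ for all $v\in Q$ and $p\in\Omega$. Then the map $g\mapsto g(\,\cdot\,,b)$ is injective on $E$ for generic $b$.
\end{lem}
\begin{proof}
Let $N(b)$ be the kernel of this map. Choose a nonempty open set $O$ on which the hypothesis holds and $\dim N(b)$ is constant. If $b,b'\in O$ differ at one site, then $N(b)\subseteq N(b')$, and so $N(b)=N(b')$.

Fix $b\in O$. Any $b'$ can be reached from $b$ by changing the sites one at a time in a fixed order. The requirement that all assignments along the way lie in $O$ is an open condition on $b'$, and it is met by $b'=b$. Hence $N(b')=N(b)$ for generic $b'$. Every element of $N(b)$ therefore vanishes on a dense set, and is zero.
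\end{proof}

\begin{lem}\label{lem:local}\leavevmode
\begin{enumerate}
\item Let $S\cap Y=\emptyset$ and $T\subseteq Y$. If $\rho(S,T\cup\{v\})=\rho(S,T)$ for all $v\in Y$, then $\rho(S,Y)=\rho(S,T)$.
\item Let $S\subseteq X$ and $T\subseteq V\setminus X$. Then $\rk(X)=\rho(S,T)$ if and only if
\[\rho(S\cup\{u\},T\cup\{v\})=\rho(S,T)\qquad\text{for all }u\in X\text{ and }v\notin X.\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix generic values $a$ outside $S\cup Y$. Let $E$ be the span of the polynomials $f(x,\,\cdot\,,a)$ on $\Omega^Y$, for $x\in\Omega^S$, so that $\dim E=\rho(S,Y)$. Take a generic $b\in\Omega^{Y\setminus T}$. Fixing $Y\setminus T$ to $b$ is a linear map on $E$ of rank $\rho(S,T)$. It factors through the map that also leaves a site $v\in Y\setminus T$ free, which has rank $\rho(S,T\cup\{v\})$. The ranks are equal, so the kernels are equal. By Lemma~\ref{lem:propagate} the first map is injective, and $\rho(S,T)=\dim E$.

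(2) The condition is necessary by monotonicity. For the converse we may assume $\emptyset\ne X\ne V$, as otherwise both ranks are $1$. Put $Y=V\setminus X$. For each $u\in X$, monotonicity shows that (1) applies to $S\cup\{u\}$ and $T$, and gives $\rho(S\cup\{u\},Y)=\rho(S,T)$. By monotonicity again, $\rho(S,Y)$ has the same value. Now (1), with the two sides exchanged, gives $\rho(X,Y)=\rho(S,T)$.
\end{proof}

\begin{rem}\label{rem:small}
Start from empty sets and add sites for as long as this increases $\rho$. By Lemma~\ref{lem:local}(1), we find a base for $X$ with fewer than $\rk(X)$ sites. By Lemma~\ref{lem:local}(2), there are $S\subseteq X$ and $T\subseteq V\setminus X$, each with fewer than $\rk(X)$ sites, such that $\rho(S,T)=\rk(X)$.
\end{rem}

\subsection{Skeletons}\label{sec:skeletons}

\begin{defi}
Let $\emptyset\ne Z\subseteq V$. An \emph{$r$-skeleton for $Z$} is a rooted tree whose nodes $t$ carry sets $W_t\subseteq V$ of rank at most $r$, such that:
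\begin{itemize}
\item the root, at depth $0$, carries $V$, and the leaves carry the singletons of $Z$, each once;
\item a node $t$ of even depth has exactly one child $s$, and $W_s\subseteq W_t$;
\item a node of odd depth is a leaf, or has two children whose sets partition its own.
\end{itemize}
The sets $W_t\setminus W_s$ arising in the second condition are the \emph{gaps}.
\end{defi}

A skeleton has $4|Z|-2$ nodes and $2|Z|-1$ gaps, some of which may be empty. The gaps partition $V\setminus Z$. By Lemma~\ref{lem:uncross}(1), each has rank at most $r^2$.

\begin{lem}\label{lem:skeleton}
If $\bd(f)\le r$, then every nonempty $Z\subseteq V$ has an $r$-skeleton.
\end{lem}
\begin{proof}
Take a tree of rank at most $r$. Keep the leaves in $Z$ and the nodes that have elements of $Z$ below both children. These, with their sets $V_s$ and their ancestor order, will be the nodes of odd depth. Above each such $s$ insert a node carrying $V_t$, where $t$ is the highest ancestor of $s$, possibly $s$ itself, with $V_t\cap Z=V_s\cap Z$. The topmost inserted node carries $V$. The two inserted nodes below a kept inner node carry the sets of its two original children.
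\end{proof}

\section{Monoidal width as rank width}\label{sec:hessian}

We associate a submodular function with $f$ and show that it controls the rank of every cut. It is easy to bound this function by the rank. The converse occupies Section~\ref{sec:converse}.

\subsection{Background: connectivity functions}

A \emph{connectivity function} on $V$ is an integer-valued submodular function $h$ on subsets of $V$ with $h(X)=h(V\setminus X)$ and $h(\emptyset)=0$. Its \emph{branch width} is the minimum of $\max_t h(V_t)$ over the trees on $V$. For a symmetric matrix whose indices are grouped by sites, the rank of the submatrix between $X$ and $V\setminus X$ is a connectivity function, by the submodular inequality for ranks of submatrices (see~\cite{OS}). Its branch width is the \emph{rank width} of the matrix.

\begin{thm}[Korhonen and Oum~\cite{KO}]\label{thm:ko}
Let $h$ be a connectivity function on $n\ge2$ elements that can be evaluated in time $\gamma$. In time $2^{O(k^2)}\gamma n^6\log n$ one can find a tree of width at most $k$, or confirm that there is none.
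\end{thm}

The earlier approximation algorithm of~\cite{OS} would also serve us, with larger constants.

\subsection{The Hessian of a tensor}

\begin{defi}
For $a\in\Omega^V$, the symmetric matrix $H_a$ has index set $V\times\Omega$. Its entry at $(u,p),(v,q)$ is zero if $u=v$, and otherwise is
\[f(a)\,f(a[u\mapsto p,\,v\mapsto q])-f(a[u\mapsto p])\,f(a[v\mapsto q]).\]
Let $h(X)$ be the rank, for generic $a$, of the submatrix of $H_a$ between $X$ and $V\setminus X$. The \emph{Hessian width} $\hw(f)$ is the branch width of $h$.
\end{defi}

One generic point serves all cuts at once. Hence $h$ is a connectivity function, and $\hw(f)$ is the rank width of $H_a$ at that point.

If $f$ is a tensor, the block of $H_a$ at $u\ne v$ is the bilinear form
\[f\,\partial_u\partial_vf-\partial_uf\,\partial_vf=f^2\,\partial_u\partial_v\log f,\]
evaluated at $a$. We may then regard $H_a$ as an $nd\times nd$ matrix. Suppose also that the entries of $f$ are probabilities and that $a$ is positive. Reweight each outcome $i\in[d]^V$ by $\prod_va_{v,i_v}$ and normalise. Up to scaling of rows and columns, these blocks are the covariances of the indicators of the values of $u$ and $v$.

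For $a\in\Omega^X$ and $Z\subseteq X$, the \emph{star} $\St_Z(a)$ consists of $a$ and all $a[v\mapsto p]$ with $v\in Z$ and $p\in\Omega$. We write $\St(a)$ for $\St_X(a)$.

\begin{lem}\label{lem:schur}
For generic $a\in\Omega^V$, the matrix $(f(x,y))$ with rows $x\in\St(a_X)$ and columns $y\in\St(a_{V\setminus X})$ has rank $h(X)+1$. In particular, $h(X)+1\le\rk(X)$.
\end{lem}
\begin{proof}
Pivot on the nonzero entry $f(a)$. Up to a nonzero scalar and zero rows and columns, the Schur complement is the submatrix of $H_a$ between $X$ and $V\setminus X$.
\end{proof}

\subsection{Bounding ranks by the Hessian}\label{sec:converse}

The rank $\rk(A)$ allows arbitrary assignments on both sides of a cut, whereas $h(A)$ allows only stars. We pass between them one side at a time. Let $\tau(A)$ be the dimension of the span of the rows $f(x,\,\cdot\,)$ with $x\in\St(a)$, for generic $a\in\Omega^A$.

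\begin{lem}\label{lem:tau}
Every $A\subseteq V$ satisfies $\rk(A)\le\delta^{\tau(A)-1}$.
\end{lem}
\begin{proof}
Take a generic $a\in\Omega^A$. The row $f(a,\,\cdot\,)$ is nonzero, so it extends to a basis of the rows in $\St(a)$ by adding $\tau(A)-1$ of them. Hence there is $Z\subseteq A$, with $|Z|\le\tau(A)-1$, such that the rows in $\St_Z(a)$ span a space of dimension $\tau(A)$. This condition is open. So, with $Z$ fixed, the rows in $\St_Z(a)$ span those in $\St(a)$ for generic $a$.

Let $b\in\Omega^{A\setminus Z}$ be generic, and let $g\in\Sl(A)$ satisfy $g(\,\cdot\,,b)=0$. For every $z\in\Omega^Z$, the polynomial $g$ vanishes on $\St_Z(z,b)$. A linear relation among rows $f(x,\,\cdot\,)$ holds among the values $g(x)$, because it holds for every slice. Thus $g$ vanishes on $\St(z,b)$ for generic $z$. It follows that $g(\,\cdot\,,b[v\mapsto p])=0$ for all $v\in A\setminus Z$ and $p\in\Omega$.

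By Lemma~\ref{lem:propagate}, the map $g\mapsto g(\,\cdot\,,b)$ embeds $\Sl(A)$ in $\Sl(Z)$. Finally, $\rk(Z)\le\delta^{|Z|}$ by Lemma~\ref{lem:uncross}(1).
\end{proof}

The next lemma is an analogue of Lemma~\ref{lem:uncross}(2) in which the set to be avoided has its size bounded by the Hessian.

\begin{lem}\label{lem:hbase}
For every $A\subseteq V$ there is $Z\subseteq V\setminus A$, with $|Z|\le h(A)$, such that
\[\tau(A\cap W)\le\rk(W)\qquad\text{for all }W\subseteq V\setminus Z.\]
\end{lem}
\begin{proof}
Put $B=V\setminus A$ and consider the matrix of Lemma~\ref{lem:schur} for the cut $A$. Its column $a_B$ is nonzero. As in the previous proof, there is $Z\subseteq B$ with $|Z|\le h(A)$ such that the following holds for generic $a\in\Omega^V$.
\begin{quote}
$(*)$ On the rows $\St(a_A)$, the columns in $\St_Z(a_B)$ span the columns in $\St(a_B)$.
\end{quote}

Let $W\subseteq V\setminus Z$. Split $V$ into $A'=A\cap W$, $Q=B\cap W$ and $P=V\setminus W$, and note that $Z\subseteq P$. Fix a generic $a'\in\Omega^{A'}$. Let $E$ be the span of the rows $f(x,\,\cdot\,)$ with $x\in\St(a')$. It is a space of polynomials on $\Omega^P\times\Omega^Q$, of dimension $\tau(A')$.

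Let $b\in\Omega^Q$ be generic, and suppose that $g=\sum_ic_if(x_i,\,\cdot\,)$, with $x_i\in\St(a')$, satisfies $g(\,\cdot\,,b)=0$. For generic $z\in\Omega^P$, the point $a=(a',z,b)$ satisfies $(*)$. The assignments $(x_i,z_{A\setminus W})$ lie in $\St(a_A)$. Consider the combination of these rows with coefficients $c_i$. It vanishes on every column in $\St_Z(a_B)$, because such a column still assigns $b$ to $Q$. By $(*)$, it vanishes on every column in $\St(a_B)$. In particular,
\[g(z,b[v\mapsto p])=0\qquad\text{for all }v\in Q\text{ and }p\in\Omega.\]
This holds for generic $z$, and hence for all $z$.

By Lemma~\ref{lem:propagate}, the map $g\mapsto g(\,\cdot\,,b)$ is injective on $E$. Its image lies in $\Sl(P)$, which has dimension $\rk(W)$.
\end{proof}

Lemmas~\ref{lem:schur}, \ref{lem:tau} and~\ref{lem:hbase} together give the structure theorem.

\begin{thm}\label{thm:hessian}
Let $f$ be a nonzero polynomial over any field, and let $A\subseteq V$.
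\begin{enumerate}
\item $h(A)+1\le\rk(A)\le\delta^{\,\delta^{h(A)}-1}$.
\item If $\bd(f)\le r$, then $\rk(A)\le r^{2r^2h(A)}$.
\end{enumerate}
In particular, every nonzero tensor satisfies
\[\tfrac12\log\bigl(\hw(f)+1\bigr)\le\mwd(f)\le2\bigl\lceil d^{\,\hw(f)}\log d\bigr\rceil.\]
\end{thm}
\begin{proof}
Let $Z$ be given by Lemma~\ref{lem:hbase}.

(1) The lower bound is Lemma~\ref{lem:schur}. Taking $W=V\setminus Z$ gives $\tau(A)\le\rk(Z)\le\delta^{h(A)}$. Now apply Lemma~\ref{lem:tau}.

(2) If $h(A)=0$, use (1). Otherwise $\rk(A)>1$, so the proof of (1) shows that $Z$ is nonempty. Take an $r$-skeleton for $Z$. Its gaps cover $A$, and there are at most $2h(A)$ of them. Each gap $W$ avoids $Z$, so $\tau(A\cap W)\le\rk(W)\le r^2$. By Lemma~\ref{lem:tau} and $\delta\le r$, we have $\rk(A\cap W)\le r^{r^2}$. Multiply these bounds using Lemma~\ref{lem:uncross}(1).

The last statement follows from (1) and Proposition~\ref{prop:bd}.
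\end{proof}

At least one exponential is needed in (1). Take the product of $m$ copies of $x_1y_1+x_2y_2$ on disjoint sites, and let $A$ contain the $x$-sites. Then $h(A)=m$ and $\rk(A)=2^m$.

\section{Computing monoidal decompositions}\label{sec:algorithms}

We first explain what can be computed from evaluations. We then find trees in two ways: from the Hessian in Section~\ref{sec:from-hessian}, and from skeletons in Section~\ref{sec:from-skeletons}. The applications follow in Section~\ref{sec:applications}.

\subsection{Evaluation at random points}

An algorithm may evaluate $f$ at points of its choice. Evaluations and field operations have unit cost. Random coordinates are drawn uniformly from a finite set $\Sigma\subseteq K$. If $K$ is finite, we take $\Sigma$ in an extension field and, as usual, allow evaluations there.

Evaluation is efficient, for instance, for tensors given by arithmetic circuits or by ordered decision diagrams. Some assumption of this kind is needed. The conjunction of a Boolean circuit with a fixed function of large width, on fresh variables, is zero if the circuit is unsatisfiable and has large width otherwise.

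A nonzero polynomial of degree $D$ vanishes at a random point with probability at most $D/|\Sigma|$, by the Schwartz--Zippel lemma. Each randomised step below succeeds when certain nonzero minors do not vanish. We choose $\Sigma$ so large that, by a union bound, all steps succeed with probability at least $1-2^{-n}$. It suffices to take $\log|\Sigma|$ polynomial in $n$, in $\log\deg f$ and in the parameter $r$ used below. We do not mention this error again.

\begin{lem}\label{lem:sample}\leavevmode
\begin{enumerate}
\item One can compute $\min\{\rho(S,T),R+1\}$ in time $(ndR)^{O(1)}$.
\item If $\delta\le r$, then $O(n^2r^2)$ evaluations give a symmetric $nr\times nr$ matrix whose ranks across cuts are the values of $h$.
\item If $f$ is a tensor, then from a tree of rank at most $R$ one can compute a network for $f$ over $K$, of width at most $2\lceil\log R\rceil$, in time $(ndR)^{O(1)}$.
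\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix the sites outside $S\cup T$ at random, sample $R+1$ rows and $R+1$ columns, and compute the rank.

(2) Sample $a$ and $r$ values for each site, and take the corresponding principal submatrix of $H_a$. The row $(u,p)$ of $H_a$ depends linearly on the polynomial obtained from $f$ by fixing $u$ to $p$. So the rows of one site span a space of dimension at most $r$, and likewise for columns. A nonsingular submatrix witnessing $h(X)$ therefore uses at most $r$ indices from each site. It yields a minor that is a nonzero polynomial in our samples. We require one such minor for each of the $2^n$ cuts.

(3) Working upwards, we find $I_t\subseteq[d]^{V_t}$ such that the rows $f(i,\,\cdot\,)$, for $i\in I_t$, form a basis of the span of all rows of the cut $V_t$. This determines tensors $g_{t,i}$ with
\[f(x,y)=\sum_{i\in I_t}g_{t,i}(x)\,f(i,y).\]
At a leaf, the $d$ basis vectors give a spanning set of rows. At an inner node, $I_{t_1}\times I_{t_2}$ gives one, by the displayed identity for the two children. Evaluation at $R$ random columns is injective on the span of the rows. Gaussian elimination therefore selects $I_t$ and expresses the remaining candidates in this basis. The coefficients are unique and the rows are polynomials over $K$, so the coefficients lie in $K$. Padded with zeros, they form the atom $g_t$ at a leaf and the matrix $b_t$ of~\eqref{eq:network} at an inner node. At the root, $I_t=\{i\}$, and we multiply the last matrix by the scalar $f(i)$.
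\end{proof}

\subsection{Trees from the Hessian}\label{sec:from-hessian}

We assume $n\ge2$, since one site needs no tree.

\begin{prop}\label{prop:fpt}
Given $r$, in time $2^{O(r^3\log r)}(nd)^{O(1)}$ one can find a tree of rank at most $r^{2r^3}$, or conclude that $\bd(f)>r$.
\end{prop}
\begin{proof}
Check that $\delta\le r$ and compute the matrix of Lemma~\ref{lem:sample}(2). If $\bd(f)\le r$, then $\hw(f)\le r-1$ by Lemma~\ref{lem:schur}. In that case Theorem~\ref{thm:ko} finds a tree with $h(V_t)\le r-1$ at every node, and Theorem~\ref{thm:hessian}(2) shows that this tree has rank at most $r^{2r^3}$. We verify the last bound using Lemma~\ref{lem:sample}(1). If any of these steps fails, then $\bd(f)>r$.
\end{proof}

\subsection{Trees from skeletons}\label{sec:from-skeletons}

To obtain a polynomial bound on the rank, we split pieces recursively. Multiplying ranks at each level would make the loss grow with the depth. Lemma~\ref{lem:uncross}(2) prevents this, provided that the new pieces avoid a base for the old one.

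\begin{prop}\label{prop:recursion}
Suppose that we have a subroutine which, given a nonempty $Z\subseteq V$ with $|Z|\le r^2+1$, finds an $r$-skeleton for $Z$ if one exists. With at most $n$ calls to it, and additional time $(ndr)^{O(1)}$, one can find a tree of rank at most $r^3$, or conclude that $\bd(f)>r$.
\end{prop}
\begin{proof}
We construct a tree on any nonempty $C\subseteq V$ with $\rk(C)\le r^2$, starting with $C=V$. Ranks always refer to the original $f$. If $|C|=1$, there is nothing to do.

Otherwise, compute a base $Z_0$ for $C$ with $|Z_0|<r^2$, as in Remark~\ref{rem:small}. Choose distinct $c,c'\in C$, and ask for an $r$-skeleton for $Z=Z_0\cup\{c,c'\}$. If there is none, then $\bd(f)>r$ by Lemma~\ref{lem:skeleton}.

Attach each gap as a new leaf below its node of even depth. We now have a binary tree in which the set at every inner node is partitioned by the sets at its children. Intersect all sets with $C$, delete the empty ones, and suppress nodes with one child. The root carries $C$.

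Every inner node carries a set $C\cap W_t$, of rank at most $r^2\cdot r$ by Lemma~\ref{lem:uncross}(1). Two leaves carry $\{c\}$ and $\{c'\}$, of rank at most $r$. Every other leaf carries $C\cap W$ for a gap $W$. Since $W$ avoids $Z_0$, Lemma~\ref{lem:uncross}(2) gives
\[\rk(C\cap W)\le\rk(W)\le r^2.\]
Thus the leaves carry proper subsets of $C$ of rank at most $r^2$, and we recurse on them. Each call creates at least one of the $n-1$ inner nodes of the final tree.
\end{proof}

It remains to supply the subroutine. Over an arbitrary field, we guess a few sites that witness the ranks in a skeleton and recover the rest by reachability.

\begin{lem}\label{lem:xp}
The subroutine of Proposition~\ref{prop:recursion} can be implemented in time $n^{O(r^3)}d^{O(1)}$.
\end{lem}
\begin{proof}
Suppose that an $r$-skeleton $(W_t)$ for $Z$ exists. By Remark~\ref{rem:small}, each $W_t$ has its rank witnessed by fewer than $r$ sites on each side. Let $B$ consist of $Z$ and all these witnesses, so that $|B|=O(r^3)$. Call $X\cap B$ the \emph{trace} of $X$. We enumerate the shape of the skeleton, the set $B$, and the gap or leaf containing each element of $B$. There are $n^{O(r^3)}$ possibilities. We show that the correct one yields a skeleton. Every candidate is checked directly, so incorrect guesses do no harm.

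The correct guess determines the traces $B_t=W_t\cap B$. We always have $\rho(X\cap B,B\setminus X)\le\rk(X)$, and we call $X$ \emph{tight} if equality holds. Each $W_t$ is tight by the choice of $B$. Hence every tight set with trace $B_t$ has rank at most $r$. Complements of tight sets are tight. Moreover:
\begin{quote}
$(\dagger)$ If $X$ and $Y$ are tight and $Y\cap B\subseteq X$, then $X\cap Y$ and $X\cup Y$ are tight.
\end{quote}
Indeed, $B\setminus X$ is a base for $X$ that is disjoint from $Y$, so $\rk(X\cap Y)\le\rk(Y)$ by Lemma~\ref{lem:uncross}(2). As $X\cap Y$ and $Y$ have the same trace, $X\cap Y$ is tight. The statement about unions follows by taking complements.

For a node $t$, put $S=B_t$ and $T=B\setminus B_t$. Draw an arc $u\to v$ between distinct sites $u\notin T$ and $v\notin S$ whenever $\rho(S\cup\{u\},T\cup\{v\})>\rho(S,T)$. Since $\rho(S,T)\le r$, Lemma~\ref{lem:sample}(1) computes these arcs. By Lemma~\ref{lem:local}(2), a set with trace $B_t$ is tight exactly when no arc leaves it. Let $U_t$ be the set of sites from which $T$ cannot be reached, where the sites of $T$ reach themselves. Then $U_t$ contains $W_t$, and it is tight with trace $B_t$.

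We now define tight sets $W'_t$ with traces $B_t$, from the root downwards. The root receives $V$. Suppose that $t$ has even depth, $W'_t$ is defined, and $s$ is the child of $t$. If $s$ is the leaf of $z\in Z$, put $W'_s=\{z\}$. This set is contained in $B_t\subseteq W'_t$. If $s$ has children $s_1,s_2$, put
\[W'_s=W'_t\cap(U_{s_1}\cup U_{s_2}),\qquad W'_{s_1}=W'_s\cap U_{s_1},\qquad W'_{s_2}=W'_s\setminus U_{s_1}.\]
Since $W_s=W_{s_1}\cup W_{s_2}\subseteq U_{s_1}\cup U_{s_2}$, we have
\[U_{s_1}\cup U_{s_2}=(W_s\cup U_{s_1})\cup U_{s_2}.\]
Two applications of $(\dagger)$ show that this set is tight with trace $B_s$. By $(\dagger)$ again, $W'_s$ and $W'_{s_1}$ are tight with the required traces. Finally,
\[W'_{s_2}=(W'_s\cap U_{s_2})\cap(V\setminus U_{s_1}),\]
and two more applications of $(\dagger)$ show that it is tight with trace $B_{s_2}$. The inclusions and partitions required of a skeleton hold by construction.
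\end{proof}

Over a finite field, the tree obtained from the Hessian lets us replace guessing by automata. We use the following classical facts~\cite{TW}. On binary trees labelled from a finite alphabet, tree automata and monadic second-order (MSO) formulas are effectively equivalent. Consequently, for a fixed formula, a satisfying tuple of sets can be found in linear time if one exists.

\begin{lem}\label{lem:finite}
Let $K$ be finite and let $f$ be a tensor, given by a network of width $w$. The subroutine of Proposition~\ref{prop:recursion} can be implemented in time $g(r,w,|K|,d)\,n$, for a computable function $g$.
\end{lem}
\begin{proof}
Label each node of the tree of the network by its atom. The alphabet depends only on $w$, $|K|$ and $d$. Encode $i\in[d]^V$ as a partition of the leaves into $d$ sets. A bottom-up automaton whose state at $t$ is the vector $g_t(i_{V_t})$ computes the entry $f(i)$. Hence, for each $c\in K$, the predicate $f(i)=c$ is MSO-definable.

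The condition $\rk(X)\le r$ says that there are $i^1,\dots,i^r$ such that, for every $i$, there are $c_1,\dots,c_r\in K$ with
\[f(i_X,j_{V\setminus X})=\sum_{\ell=1}^rc_\ell\,f(i^\ell_X,j_{V\setminus X})\qquad\text{for every }j.\]
Quantification over $K$ is a finite disjunction, so this is an MSO formula in $X$. Mark $Z$ in the labels. For each of the boundedly many shapes, being an $r$-skeleton for $Z$ is then an MSO property of at most $4r^2+2$ sets.
\end{proof}

Assembling these results gives our main theorem.

\begin{thm}\label{thm:main}
There are randomised algorithms that, given $k$ and evaluation access to a tensor $f$ over $K$ with $n\ge2$ sites of dimension $d$, either report that $\mwd(f)>k$ or return a monoidal decomposition of $f$, with the following bounds.
\begin{enumerate}
\item For every field $K$: width at most $12k$, in time $n^{2^{O(k)}}d^{O(1)}$.
\item For every field $K$: width at most $8k\cdot64^k$, in time $2^{2^{O(k)}}(nd)^{O(1)}$.
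\item For finite $K$: width at most $12k$, in time $g(k,|K|,d)\,n^{O(1)}$, with $g$ computable.
\end{enumerate}
Each is correct with probability at least $1-2^{-n}$. Given instead a bound $\bd(f)\le r$, the algorithms in (1) and (3) return a network on a tree of rank at most $r^3$, in time $n^{O(r^3)}d^{O(1)}$ and $g'(r,|K|,d)\,n^{O(1)}$, respectively, with $g'$ computable.
\end{thm}
\begin{proof}
One random evaluation detects the zero tensor, which has width $0$. Otherwise put $r=4^k$. By Proposition~\ref{prop:bd}, $\bd(f)>r$ implies $\mwd(f)>k$.

For (1), use Proposition~\ref{prop:recursion} with Lemma~\ref{lem:xp}. We obtain a tree of rank at most $r^3=2^{6k}$, and Lemma~\ref{lem:sample}(3) turns it into a network of width at most $12k$.

For (2), use Proposition~\ref{prop:fpt} and Lemma~\ref{lem:sample}(3), noting that $\log r^{2r^3}=4k\cdot64^k$.

For (3), first run (2). Its output is a network over $K$ of width bounded in terms of $r$. Then proceed as in (1), with Lemma~\ref{lem:finite} in place of Lemma~\ref{lem:xp}.

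The last statement follows by running the same procedures with the given $r$.
\end{proof}

\subsection{Compositional problems}\label{sec:applications}

Once a network is known, problems that respect composition can be solved along it. We give one numerical and one logical instance.

\begin{cor}\label{cor:courcelle}
Let $f$ be a tensor with $\mwd(f)\le k$, given only by evaluation. There are randomised algorithms for the following problems, where $g$ denotes computable functions.
\begin{enumerate}
\item Given $j$ and functions $\varphi_v\colon[d]^j\to K$, compute
\[\sum_{i^1,\dots,i^j\in[d]^V}\ \prod_{\ell=1}^jf(i^\ell)\prod_{v\in V}\varphi_v(i^1_v,\dots,i^j_v)\]
in time $g(k,j)(nd^j)^{O(1)}$. Over $\mathbb C$, with conjugation as a field operation, any of the $j$ copies of $f$ may be conjugated.
\item For finite $K$, decide an MSO sentence $\psi$ about the sites, with atomic predicates $f(i)=c$ for $c\in K$ and partitions $i$ of $V$ into $d$ sets, in time $g(k,|K|,d,|\psi|)\,n^{O(1)}$.
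\end{enumerate}
\end{cor}
\begin{proof}
Compute a network by Theorem~\ref{thm:main}(2).

For (1), associate with each node $t$ the same sum over the sites of $V_t$, with the product of the $j$ copies of $f$ replaced by the Kronecker product of $j$ copies of $g_t$. This is a vector of length bounded in terms of $k$ and $j$. At a leaf it is computed directly. At an inner node, \eqref{eq:network} computes it from the vectors of the children and $j$ copies of $b_t$. Conjugating a copy of $f$ amounts to conjugating the atoms of that copy.

For (2), translate $\psi$ to the labelled tree as in Lemma~\ref{lem:finite}.
\end{proof}

Part (1) includes the norm of a quantum state, the expectation of any product observable, and the purity of any subsystem. For $K=\mathbb F_2$ and $d=2$, part (2) allows arbitrary quantification over the inputs of a Boolean function.

Our last application uses the fact that the construction of trees did not require linearity. A \emph{read-once oblivious algebraic branching program} (ROABP) of width $w$ expresses a polynomial as an entry of a product $M_1(x_{\pi(1)})\cdots M_n(x_{\pi(n)})$, where $\pi$ orders the variables and the $M_i$ are $w\times w$ matrices of univariate polynomials. The least width for a given order is the largest rank of a prefix~\cite{Nis}. When the order is known, such a program can be learned from evaluations in randomised time polynomial in $n$, the degree and the width~\cite{BBBKV,KS}.

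\begin{cor}\label{cor:roabp}
Fix $w$. Given evaluation access to a polynomial of degree at most $D$ that has an ROABP of width $w$ in an unknown order, one can compute an ROABP for it, of width $n^{O(\log w)}$, in randomised time polynomial in $n$ and $D$.
\end{cor}
\begin{proof}
We may assume that the polynomial is nonzero. Let each variable be a site. In the unknown order, prefixes have rank at most $w$. Singletons are differences of prefixes, so they have rank at most $w^2$. Hence $\bd(f)\le w^2$, and Proposition~\ref{prop:recursion} with Lemma~\ref{lem:xp} finds a tree of rank at most $w^6$.

List its leaves depth first, always visiting first a child with the most leaves. Every prefix is then a union of at most $1+\log n$ sets $V_t$, and so has rank at most $w^{6(1+\log n)}$. Learn the program in this order.
\end{proof}

\section{Conclusion and future work}

Narrow monoidal decompositions of tensors can be found from evaluations alone. For every fixed width they can be found in polynomial time within a constant factor, and their existence is governed by the rank width of a single matrix. Rank width, which is one instance of monoidal width in~\cite{DS}, thus also controls monoidal width in a category of quantum and stochastic processes.

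Several questions remain. We do not know whether a constant factor is attainable in fixed-parameter time over infinite fields, nor whether $\bd(f)\le r$ can be decided exactly in polynomial time for each fixed $r$. Our algorithms use exact arithmetic, and versions that tolerate noise would need quantitative forms of Lemma~\ref{lem:propagate}. Finally, we know no example that needs the second exponential in Theorem~\ref{thm:hessian}(1).

\medskip
\noindent\textbf{Conjecture.}
For every $d$ there is a constant $c$ such that $\rk(A)\le2^{c\,h(A)}$ for every nonzero tensor with sites of dimension $d$ and every set $A$ of its sites.

\end{document}
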